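\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{art}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NR}{N_{\RR}}
\newcommand{\MRR}{M_{\RR}}
\newcommand{\Ko}{K^{\circ}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\ML}{\overline{L}}
\newcommand{\MA}{\overline{A}}
\newcommand{\MB}{\overline{B}}
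\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\XS}{X_{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltor}{\lambda^{\mathrm{tor}}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Local Heights of Toric Varieties without Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the positivity hypotheses from the formula of Burgos--Philippon--Sombra and Gubler--Hertel for the toric local height over a non-archimedean field. For any continuous toric metric on any toric line bundle, the Legendre--Fenchel dual is replaced by a roof function built from Euler characteristics of sublevel sets. The local height exists if and only if the integral of this function exists as a principal value, and then it is $(n+1)!$ times that integral. For this purpose, we extend local heights on every projective variety of dimension $n$ beyond differences of semipositive metrics. The extension covers metrics which are piecewise of class $C^{1,\alpha}$ with $\alpha>(n-1)/(n+1)$, and this exponent is optimal for $n\ge2$. We also treat differences of singular toric metrics and global heights.
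\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Heights measure the arithmetic size of a variety in the way that degrees measure its geometric size. In Zhang's adelic formalism \cite{Zh}, a height is a sum of local contributions, and these make sense over any complete valued field \cite{Gu98,Gu03}. Let $K$ be an algebraically closed non-archimedean field and let $L$ be a line bundle on a projective variety $X$ of dimension $n\geq1$ over $K$. We fix non-zero meromorphic sections $s_0,\dots,s_n$ of $L$ such that the supports of their divisors have no common point. The local height
\[\lambda(\ML):=\lambda_{(\ML,s_0),\dots,(\ML,s_n)}(X)\]
is defined first for metrics coming from models. It is uniformly continuous on the semipositive ones. Hence it extends to their uniform limits, and then to differences of such limits, the DSP metrics.

For a toric variety $\XS$ with character lattice $M$ and dual lattice $N$, a toric line bundle with a toric section is given by a piecewise linear function $\Psi$ on $\NR$, and a toric metric by a function $\psi$ at bounded distance from $\Psi$. The toric local height $\ltor_{\ML}(\XS)$ is the local height of $\psi$ minus that of $\Psi$. If the metric is semipositive, which means that $\psi$ is concave, then
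\begin{equation}\label{old}
\ltor_{\ML}(\XS)=(n+1)!\int_{\Delta_\Psi}\psi^\vee(m)\,dm,
\end{equation}
where $\psi^\vee$ is the Legendre--Fenchel dual and $\Delta_\Psi$ is the polytope of $L$. This is due to Burgos, Philippon and Sombra \cite[Theorem 5.1.6]{BPS} for archimedean and discrete absolute values, and to Gubler and Hertel \cite[Theorem 3]{GH} in general. It has been extended to toric bundles by Hultberg \cite{Hu} and to singular semipositive metrics by Peralta \cite{Pe}; see also Otte \cite{Ot}.

These formulas rest on concavity. A DSP metric has to be decomposed and its height expanded into mixed integrals. If $\psi$ is not concave, the right hand side of \eqref{old} computes an arithmetic volume and in general not the height \cite{BMPS}. Moreover, the extensions of heights beyond DSP metrics which we know of either keep a positivity condition (see \cite{CG}) or concern curves \cite{Bo}. The aim of this paper is a version of \eqref{old} for all toric line bundles and all continuous toric metrics.

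In Section \ref{s1}, we work on an arbitrary projective variety. For a model $\MM$ of $(X,L)$, let $\beta(\MM)$ be the growth rate of the total cohomology of the powers of the line bundle on the special fiber (see \ref{models}). It equals $\deg_L(X)$ if the model is nef. So the following estimate contains the classical one for semipositive metrics, with its optimal constant.

\begin{thma}\label{T1}
Any two models $\MM,\MM'$ of $(X,L)$ whose metrics have distance $\delta$ satisfy
\[|\lambda(\MM)-\lambda(\MM')|\le(n+1)\,\delta\,\bigl(\beta(\MM)+\beta(\MM')-|\deg_L(X)|\bigr).\]
\end{thma}

The proof shows that the discontinuity of local heights is caused only by small torsion in the cohomology of the models. If we discard the torsion below a scale $\eps>0$, the remainder extends continuously to all continuous metrics. We say that a metric \emph{has a local height} if these truncated heights converge for $\eps\to0$ (Definition \ref{defheight}). For DSP metrics, this gives the usual local height.

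We then determine how much regularity is needed. For a bounded continuous function $F$ on $\RR^D$, let
\[\omega_F(r):=\sup_{x\in\RR^D,\ |h|\le r}|F(x+h)+F(x-h)-2F(x)|.\]

\begin{thma}\label{T2}
Let $\ML_0$ be $L$ with a DSP metric. We multiply this metric by $e^{-F\circ g}$, where the coordinates of $g\colon\Xan\to\RR^D$ are DSP functions, for example model functions.
\begin{enumerate}
\item If $\int_0^1\omega_F(r)^{n+1}r^{-2n-1}dr<\infty$, then the new metric has a local height. It is the limit of the usual local heights obtained by mollifying $F$.
\item For every $(X,\ML_0)$, there are $g$ and $F$ with
\[\omega_F(r)=O\bigl(r^{2n/(n+1)}|\log r|^{-1/(n+1)}\bigr)\qquad(r\to0)\]
such that the new metric has no local height. If $X$ and $\ML_0$ are toric, this metric can be chosen toric.
\end{enumerate}
\end{thma}

Part (i) applies to $F$ of class $C^{1,\alpha}$ with $\alpha>(n-1)/(n+1)$. It also applies as soon as the exponent of the logarithm in (ii) is lowered. The threshold does not depend on our definition, since the usual local height is unbounded along a sequence of smooth functions converging to the $F$ of (ii) in the critical H\"older--Zygmund norm.

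In Section \ref{s2}, we turn to toric varieties. For a continuous function $f$ on $\NR$, we put
\[\chi_\eps(f,t):=\sum_q(-1)^q\rk\bigl(H_q(\{f<t\},K)\to H_q(\{f<t+\eps\},K)\bigr).\]
For $\eps=0$, this is the Euler characteristic of the sublevel set. We define the \emph{truncated roof function} of a continuous toric metric by
\begin{equation}\label{roofintro}
\vartheta_\eps(m):=\int_\RR\bigl(\chi_\eps(m-\Psi,t)-\chi_\eps(m-\psi,t)\bigr)\,dt\qquad(m\in\MRR).
\end{equation}
For $\eps>0$, it is always well defined, bounded and of compact support. The \emph{roof function} is $\vartheta:=\vartheta_0$, whenever this makes sense. Our main result is the following.

\begin{thma}\label{T3}
Let $\ML$ be any toric line bundle with any continuous toric metric on a proper toric variety $\XS$ of dimension $n$. Then
\[\ltor_{\ML}(\XS)=(n+1)!\,\lim_{\eps\to0}\int_{\MRR}\vartheta_\eps(m)\,dm,\]
where either side exists in $\RR$ if and only if the other does. If the metric is DSP, or more generally as in Theorem \ref{T2}\,{\rm(i)}, then $\vartheta$ is integrable and
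\[\ltor_{\ML}(\XS)=(n+1)!\int_{\MRR}\vartheta(m)\,dm.\]
\end{thma}

If $\psi$ is concave, all sublevel sets are convex, and $\vartheta_\eps$ is $\psi^\vee$ extended by zero. Thus we recover \eqref{old}, which is not used in the proof. Theorem \ref{main} is more precise, as it gives an identity for each $\eps>0$. In Theorem \ref{singular}, we remove the positivity from Peralta's formula as well, by passing to differences of singular semipositive toric metrics whose sum has finite height. In Section \ref{s3}, we deduce a formula for global heights.

Several ideas come from elsewhere. The computation of the cohomology of toric models follows Demazure \cite{De}, whose method was applied to asymptotic cohomology over a field by Hering, K\"uronya and Payne \cite{HKP}. Signed polytopes for line bundles which are not nef go back to Pukhlikov and Khovanskii \cite{PK}. We use barcodes from persistent homology (Appendix \ref{A}); their relation to torsion over a valuation ring is familiar from Floer theory \cite{UZ}. The lacunary series in Theorem \ref{T2}\,(ii) is patterned on examples for distributional Jacobians and Hessians \cite{BN,BJ}. The treatment of differences of concave functions in \S\,\ref{ssing} is inspired by Pokorn\'y and Rataj \cite{PR}.

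\subsection*{Terminology}

Except in Section \ref{s3}, the field $K$ is algebraically closed and complete for a non-trivial non-archimedean absolute value. Other fields are treated by base change. We write $\val=-\log|\cdot|$, and we denote the valuation ring by $\Ko$ and the value group by $\Gamma$. Varieties are integral and toric varieties are normal. We put $x_+=\max(x,0)$.

For metrics, local heights and Chambert-Loir measures, we follow \cite[Section 1]{GH}. Metrics are continuous outside of \S\,\ref{ssing}, and $\dist$ is the supremum of the absolute logarithmic ratio of two metrics. We denote by $\OO(\varphi)$ the trivial bundle with $\|1\|=e^{-\varphi}$, and we call $\varphi$ a \emph{DSP function} if $\OO(\varphi)$ is DSP.

The integer $k\ge1$ is always assumed to be sufficiently divisible. Upper and lower limits in $k$ refer to the divisibility order.

\section{Local heights beyond DSP metrics}\label{s1}

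In this section, $X$, $L$ and $s_0,\dots,s_n$ are as in the introduction. In \S\,\ref{scoh}, we express differences of local heights by the cohomology of models. This leads to Theorem \ref{T1} in \S\,\ref{sest} and to the extension of local heights in \S\,\ref{sext}. Theorem \ref{T2} is proved in \S\,\ref{sreg}.

\subsection{Models and their cohomology}\label{scoh}

\begin{art}
A finitely presented $\Ko$-module $H$ is the direct sum of a free module and finitely many modules $\Ko/(a_i)$ with $a_i\neq0$. The numbers $\val(a_i)$, arranged decreasingly and completed by zeros, are its \emph{exponents} $e_1(H)\ge e_2(H)\ge\cdots$.

Let $H,H'$ be two such modules with a given identification $V=H\otimes K=H'\otimes K$. We set $[H:H']:=\val(\det\alpha)$ for any automorphism $\alpha$ of $V$ which maps the image of $H$ onto the image of $H'$. We call $H$ and $H'$ \emph{$\gamma$-close} if there are $a\in\Ko$ with $\val(a)\le\gamma$ and homomorphisms $u\colon H\to H'$, $v\colon H'\to H$, both inducing multiplication by $a$ on $V$, with $vu=a^2$ and $uv=a^2$. The constants $\gamma$ add up under composition.
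\end{art}

\begin{lemma}\label{close}
If $H$ and $H'$ are $\gamma$-close, then $|[H:H']|\le\gamma\dim V$ and $|e_i(H)-e_i(H')|\le2\gamma$ for all $i$.
\end{lemma}

\begin{proof}
Multiplication by $a$ maps each of the two lattices in $V$ into the other, which gives the first bound. Let $T,T'$ be the torsion submodules. For non-zero $b\in\Ko$, we have $e_i(H)\le\val(b)$ if and only if $bT$ is generated by $i-1$ elements. Choose $b$ with $\val(b)=e_i(H')$. Over a valuation ring, a finitely generated submodule of a module with $i-1$ generators again has $i-1$ generators. This applies to $u(bT)\subset bT'$. Hence $a^2bT=vu(bT)$ has $i-1$ generators, and $e_i(H)\le e_i(H')+2\gamma$. The claim follows by symmetry.
\end{proof}

\begin{art}\label{models}
A \emph{model} $\MM=(\XX,\LL,e)$ of $(X,L)$ consists of a proper flat $\Ko$-scheme $\XX$ with generic fiber $X$ and a line bundle $\LL$ extending $L^{\otimes e}$. We apply $\lambda$ and $\dist$ to models through their metrics. With $\XX_s$ the special fiber, we put
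\[H^q_k(\MM):=H^q(\XX,\LL^{\otimes k/e}),\qquad
\beta(\MM):=\limsup_k\frac{n!}{k^n}\sum_qh^q(\XX_s,\LL^{\otimes k/e})<\infty.\]
\end{art}

\begin{art}\label{facts}
We use the following known results.

(a) The metrics of models are dense in the continuous metrics \cite[Theorem 7.12]{Gu98}. Any two models of $X$ are dominated by a projective model with reduced special fiber. On the latter, a vertical Cartier divisor is effective if its model function is non-negative. See \cite[Proposition 10.5]{Gu03} and \cite[\S\S\,1.3--1.4]{BGM}.

(b) Higher direct images of coherent sheaves under proper morphisms of finitely presented $\Ko$-schemes are coherent \cite[Theorem 3.5]{Ul}. The complex $R\Gamma(\XX,\LL)$ is perfect and commutes with base change \cite[\S\,2.1]{BGM}.

(c) (Riemann--Roch.) Let $\MM=(\XX,\LL,e)$ and $\MM'=(\XX,\LL',e)$ with $\XX$ projective and $\XX_s$ reduced. The determinants of cohomology of $\LL^{\otimes k/e}$ and $\LL'^{\otimes k/e}$ are lattices in the line $\det R\Gamma(X,L^{\otimes k})$, and
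\[\bigl[\det R\Gamma(\LL^{\otimes k/e}):\det R\Gamma(\LL'^{\otimes k/e})\bigr]
=\frac{k^{n+1}}{(n+1)!}\bigl(\lambda(\MM)-\lambda(\MM')\bigr)+O(k^n).\]
This is the Knudsen--Mumford expansion together with the change of metric formula for Deligne pairings, neither of which requires positivity. See \cite[\S\,8 and Appendix A]{BE} and \cite[\S\,2]{BGM}.

(d) (Morse inequalities.) Nef line bundles $A,B$ on a projective scheme of dimension $n$ over a field satisfy
\[h^q\bigl((A\otimes B^{-1})^{\otimes k}\bigr)\le\binom nq(A^{n-q}\cdot B^q)\frac{k^n}{n!}+o(k^n).\]
See \cite[\S\,3 and Appendix A]{BGJKM}.
\end{art}

\begin{art}\label{split}
By the Smith normal form, a perfect complex over $\Ko$ is quasi-isomorphic to a direct sum of shifts of $\Ko$ and of complexes $\Ko\xrightarrow{a}\Ko$. Let $\tau_k^q(\MM)$ be the number of non-zero exponents of $H^q_k(\MM)$ and let $\rho_k:=\sum_qh^q(X,L^{\otimes k})$. It follows that
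\begin{equation}\label{count}
\rho_k+2\sum_q\tau^q_k(\MM)=\sum_qh^q(\XX_s,\LL^{\otimes k/e})=O(k^n).
\end{equation}
\end{art}

\begin{prop}\label{compare}
Let $\MM,\MM'$ be models and write $H^q=H^q_k(\MM)$, $H'^q=H^q_k(\MM')$. If $\delta>\dist(\MM,\MM')$, then $H^q$ and $H'^q$ are $k\delta$-close for all sufficiently divisible $k$. Moreover,
\[\lambda(\MM)-\lambda(\MM')=\frac{(n+1)!}{k^{n+1}}\sum_q(-1)^q\Bigl([H^q:H'^q]+\sum_i\bigl(e_i(H^q)-e_i(H'^q)\bigr)\Bigr)+O(1/k).\]
\end{prop}

\begin{proof}
Suppose first that $\MM'$ is the pull-back of $\MM$ by a morphism $\pi\colon\XX'\to\XX$ of models. The cone of $\OO_\XX\to R\pi_*\OO_{\XX'}$ has finitely many cohomology sheaves. They are coherent and vanish on $X$, so they are killed by a non-zero element of $\Ko$. By the projection formula and the hypercohomology spectral sequence, a power $c$ of this element, independent of $k$, kills the kernel and the cokernel of $\pi^*\colon H^q\to H'^q$. Define $v(y):=cx$ whenever $\pi^*x=cy$, and $u:=c^2\pi^*$. These maps show that $H^q$ and $H'^q$ are $\val(c^2)$-close. By Lemma \ref{close} and \eqref{count}, the sum in the statement is $O(k^n)$ in this case.

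By \ref{facts}\,(a), we may therefore assume that we are in the situation of \ref{facts}\,(c), provided that we prove the first claim for some smaller $\delta$. Choose $a\in\Ko$ with $e\dist(\MM,\MM')\le\val(a)<e\delta$. Then $a\LL\subset\LL'$ and $a\LL'\subset\LL$, and multiplication by $a^{k/e}$ gives the required maps. The splitting in \ref{split} identifies the sum in the statement with the left hand side of \ref{facts}\,(c).
\end{proof}

\subsection{Continuity estimates}\label{sest}

\begin{art}
For $\eps\ge0$, we remove the torsion below the scale $k\eps$ from the local height of a model by setting
\[\lambda_{k,\eps}(\MM):=\lambda(\MM)-\frac{(n+1)!}{k^{n+1}}\sum_{q,i}(-1)^q\min\bigl(e_i(H^q_k(\MM)),k\eps\bigr).\]
In particular, $\lambda_{k,0}=\lambda$. By Proposition \ref{compare}, the difference $\lambda_{k,\eps}(\MM)-\lambda_{k,\eps'}(\MM')$ equals
\begin{equation}\label{diff}
\frac{(n+1)!}{k^{n+1}}\sum_q(-1)^q\Bigl([H^q:H'^q]+\sum_i\bigl((e_i(H^q)-k\eps)_+-(e_i(H'^q)-k\eps')_+\bigr)\Bigr)
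\end{equation}
up to $O(1/k)$.
\end{art}

\begin{proof}[Proof of Theorem \ref{T1}]
We take $\eps=\eps'=0$ in \eqref{diff} and any $\delta'>\delta$. By Lemma \ref{close}, the sum is bounded in absolute value by
\[k\delta'\Bigl(\rho_k+2\sum_q\tau^q_k(\MM)+2\sum_q\tau^q_k(\MM')\Bigr).\]
We conclude by \eqref{count} and by $\rho_k\ge|\chi(X,L^{\otimes k})|=|\deg_L(X)|\,k^n/n!+O(k^{n-1})$.
\end{proof}

\begin{prop}\label{lip}
Let $\MM$ and $\MM'$ be at distance less than $\eps/2$ from a model $\MM_0$. Then
\begin{align}
\limsup_k|\lambda_{k,\eps}(\MM)-\lambda_{k,\eps}(\MM')|&\le(n+1)\dist(\MM,\MM')\,\beta(\MM_0),\label{lip1}\\
\limsup_k|\lambda_{k,\eps}(\MM)-\lambda(\MM_0)|&\le(n+1)\,\eps\,\beta(\MM_0).\label{lip2}
\end{align}
\end{prop}

\begin{proof}
Comparing with $\MM_0$, we see that $e_i(H^q)$ and $e_i(H'^q)$ are at most $k\eps$ for $i>\tau^q_k(\MM_0)$. So for $\eps'=\eps$, only the indices $i\le\tau_k^q(\MM_0)$ contribute to \eqref{diff}. For $\delta>\dist(\MM,\MM')$, each of them contributes at most $2k\delta$, and the lattices contribute at most $k\delta\rho_k$. Now \eqref{count} gives \eqref{lip1}.

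For \eqref{lip2}, we take $\MM'=\MM_0$ and $\eps'=0$. The same indices contribute at most $2k\eps$ each, and the lattices contribute at most $k\eps\rho_k$.
\end{proof}

\subsection{Local heights of continuous metrics}\label{sext}

\begin{defn}\label{defheight}
Let $\ML$ be $L$ with a continuous metric and let $\eps>0$. By \eqref{lip1}, the limits
\[\lambda^+_\eps(\ML):=\lim_{\MM\to\ML}\limsup_k\lambda_{k,\eps}(\MM),\qquad
\lambda^-_\eps(\ML):=\lim_{\MM\to\ML}\liminf_k\lambda_{k,\eps}(\MM)\]
exist in $\RR$ when the models $\MM$ tend uniformly to $\ML$. They are locally Lipschitz functions of the metric. We say that $\ML$ \emph{has a local height} if they converge to a common real number for $\eps\to0$. This number is denoted by $\lambda(\ML)$.

We also put $\beta(\ML,\delta):=\inf\{\beta(\MM)\mid\dist(\MM,\ML)<\delta\}$, a non-increasing function of $\delta>0$. The metric is \emph{of Dini type} if $\int_0^1\beta(\ML,\delta)\,d\delta<\infty$.
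\end{defn}

A change of the sections $s_i$ changes all the heights above by the same constant. In the next lemma, $\lambda(\ML')$ is the usual local height of a DSP metric.

\begin{lemma}\label{dsp}
Let $\ML'=\MA\otimes\MB^{-1}$ be a metric on $L$ with $\MA,\MB$ semipositive. If $\dist(\ML,\ML')<\delta$, then
\[\beta(\ML,\delta)\le\deg_{A\otimes B}(X)\quad\text{and}\quad
|\lambda^\pm_{2\delta}(\ML)-\lambda(\ML')|\le2(n+1)\,\delta\deg_{A\otimes B}(X).\]
\end{lemma}

\begin{proof}
We approximate $\MA$ and $\MB$ by nef models on common projective models of $X$. Their quotients $\MM_j$ tend to $\ML'$, and $\lambda(\MM_j)\to\lambda(\ML')$. Summing \ref{facts}\,(d) over $q$ and using flatness, we get $\beta(\MM_j)\le\deg_{A\otimes B}(X)$. This proves the first inequality. The second follows from \eqref{lip2} with $\MM_0=\MM_j$ and $\eps=2\delta$.
\end{proof}

\begin{prop}\label{dini}
Every metric of Dini type has a local height. Every DSP metric is of Dini type, and its local height is the usual one.
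\end{prop}

\begin{proof}
If $\ML$ is of Dini type, there are models with $\dist(\MM_j,\ML)<2^{-j}$ and $\sum_j2^{-j}\beta(\MM_j)<\infty$. The sequence $\lambda(\MM_j)$ converges by Theorem \ref{T1}. For $2^{1-j}\le\eps\le2^{2-j}$, inequality \eqref{lip2} gives
\[|\lambda_\eps^\pm(\ML)-\lambda(\MM_j)|\le(n+1)2^{2-j}\beta(\MM_j),\]
which tends to $0$. The second claim is Lemma \ref{dsp} for $\ML'=\ML$ and $\delta\to0$.
\end{proof}

\subsection{The critical regularity}\label{sreg}

We write $\|F\|_{C^2}$ for the supremum of the absolute values of the partial derivatives of order at most two. We first need a quantitative analogue of Hartman's composition theorem \cite{Ha}.

\begin{lemma}\label{compose}
Let $g\colon\Xan\to\RR^D$ have DSP coordinates. There is a line bundle $A$ with the following property. For every $F\in C^2(\RR^D)$ and every positive integer $c\ge\|F\|_{C^2}$, the metric of $\OO(F\circ g)$ is a quotient of two semipositive metrics on $A^{\otimes c}$.
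\end{lemma}

\begin{proof}
In additive notation, let $\OO(g_i)=\MA_i-\MB_i$ with $\MA_i,\MB_i$ semipositive, and let $\MA_0:=\sum_{i=1}^D(\MA_i+\MB_i)$. For a positive integer $c'$ and rational numbers $a_i$ with $|a_i|\le c'$, the metric
\[c'\MA_0+\OO\Bigl(\sum a_ig_i\Bigr)=\sum\bigl((c'+a_i)\MA_i+(c'-a_i)\MB_i\bigr)\]
is semipositive. Semipositivity is preserved by scaling, by minima of metrics \cite[Proposition 3.12]{GM} and by uniform limits. Let $G$ be a convex function whose first partial derivatives are bounded by $c'$ on a ball containing $g(\Xan)$. Approximating $G$ by maxima of affine functions, we see that $c'\MA_0+\OO(G\circ g)$ is semipositive. This applies to $G=cD|x|^2$ and to $G=F+cD|x|^2$ with $c'=Cc$, for an integer $C$ depending only on $g$. We take $A=CA_0$.
\end{proof}

\begin{prop}\label{regular}
The metric $\ML=\ML_0\otimes\OO(F\circ g)$ of Theorem \ref{T2}\,{\rm(i)} is of Dini type. Let $\eta\ge0$ be an even smooth function of integral $1$ with support in the unit ball, and let $F_r:=F*r^{-D}\eta(\cdot/r)$. Then $\ML_r:=\ML_0\otimes\OO(F_r\circ g)$ is DSP and $\lambda(\ML_r)\to\lambda(\ML)$ for $r\to0$.
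\end{prop}

\begin{proof}
We may assume that $F$ is not constant, so that $\omega:=\omega_F$ is positive. Since $\eta$ is even, we have $|F-F_r|\le\omega(r)/2$. The second derivatives of $\eta$ are even with integral zero, so those of $F_r$ are $O(\omega(r)r^{-2})$. The first derivatives of $F_r$ are controlled by $F_r$ and its second derivatives. Hence $\|F_r\|_{C^2}=O(1+\omega(r)r^{-2})$. Lemmas \ref{compose} and \ref{dsp} yield
\begin{gather*}
\beta(\ML,\omega(r))\le C\bigl(1+\omega(r)r^{-2}\bigr)^n,\\
|\lambda^\pm_{2\omega(r)}(\ML)-\lambda(\ML_r)|\le C\omega(r)\bigl(1+\omega(r)r^{-2}\bigr)^n.
\end{gather*}
With $\omega_j:=\omega(2^{-j})$, the hypothesis means $\sum_j4^{nj}\omega_j^{n+1}<\infty$. It follows that
\[\int_0^{\omega_0}\beta(\ML,\delta)\,d\delta\le C\sum_{j\ge0}\omega_j(1+4^{j+1}\omega_j)^n<\infty.\]
It also follows that $\omega(r)(1+\omega(r)r^{-2})^n\to0$, which gives the convergence.
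\end{proof}

Together with Proposition \ref{dini}, this proves Theorem \ref{T2}\,(i).

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(ii)}]
Choose a finite surjective morphism $\pi\colon X\to Y$ to a projective toric variety. We take the identity if $X$ is toric and a Noether normalization otherwise. Let $\trop$ be the tropicalization map from the torus of $Y$ to $\RR^n$. For $f\in C_c^\infty(\RR^n)$, let $\tilde f$ be the function $f\circ\trop\circ\,\pi$, extended by zero to $\Xan$.

Let $\psi_A(u):=-\log\sum_me^{-\langle m,u\rangle}$, where $m$ runs over the lattice points in the polytope of an ample bundle on $Y$. Its Hessian is negative definite, so $c\psi_A-f$ is concave for all large integers $c$. By \cite[Theorems 2.5.8 and 2.5.10]{GH}, this function defines a semipositive metric whose Chambert-Loir measure tropicalizes to $n!\det(\nabla^2f-c\nabla^2\psi_A)\,du$. In particular, $\tilde f$ is a DSP function. Both measures are polynomial in $c$, so we may put $c=0$ and obtain
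\begin{equation}\label{hess}
\int_{\Xan}\tilde f\,c_1(\OO(\tilde f))^n=n!\deg(\pi)\int_{\RR^n}f\det\nabla^2f\,du.
\end{equation}
Let $\kappa\in C_c^\infty((0,1)^n)$ be a non-zero non-increasing function of the distance $r$ to the center of the cube. In polar coordinates, integration by parts shows that $\int\kappa\det\nabla^2\kappa$ is a non-zero multiple of $\int\kappa'(r)^{n+1}dr$. So the value $c_0$ of \eqref{hess} for $f=\kappa$ is not zero.

We put $\sigma:=2n/(n+1)$, so that $0<\sigma<2$ and $\sigma=n(2-\sigma)$. For an integer $b\ge2$ to be fixed later and for $j\ge1$, let
\[a_j:=j^{-1/(n+1)},\qquad f_j(u):=a_jb^{-\sigma j}\sum_{z\in\{0,\dots,b^j-1\}^n}\kappa(b^ju-z).\]
The value of \eqref{hess} for $f=f_j$ is $c_0/j$.

Choose $g_0,\dots,g_n\in C_c^\infty(\RR^n)$ such that $g_0=1$ on $[0,1]^n$ and $g_i(u)=u_i$ on the support of $g_0$ for $i\geq1$. Choose $\zeta\in C_c^\infty(\RR)$ with $\zeta(0)=0$ and $\zeta(1)=1$. For $g:=(\tilde g_0,\dots,\tilde g_n)$ and $F_j(x_0,x):=\zeta(x_0)f_j(x)$, we have $F_j\circ g=\tilde f_j$ and
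\begin{equation}\label{sizes}
\sup|F_j|\le Ca_jb^{-\sigma j},\qquad\|F_j\|_{C^2}\le Ca_jb^{(2-\sigma)j}.
\end{equation}
Here and below, $C$ denotes constants independent of $b$. The sum $F:=\sum_jF_j$ satisfies
\[\omega_F(r)\le C\sum_ja_jb^{-\sigma j}\min(1,b^{2j}r^2)=O\bigl(r^\sigma|\log r|^{-1/(n+1)}\bigr).\]

Let $\ML_J:=\ML_0\otimes\OO(\tilde f_1+\dots+\tilde f_J)$. We expand $\lambda(\ML_J)-\lambda(\ML_0)$ multilinearly. The terms are indexed by the non-zero tuples $(j_0,\dots,j_n)\in\{0,\dots,J\}^{n+1}$, where the index $0$ stands for $\ML_0$. We put $a_0:=1$. If $j$ is the largest entry of a tuple, then by the induction formula \cite[Theorem 1]{GH}, the term is the integral of $\tilde f_j$ against the Chambert-Loir measure of the other $n$ factors. The mass of the measure of semipositive bundles is their intersection number. Hence Lemma \ref{compose}, the bounds \eqref{sizes} and $a_ib^{(2-\sigma)i}\ge1$ show that the term is at most
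\[C\prod_{i=0}^na_{j_i}\,b^{-(2-\sigma)(j-j_i)}\]
in absolute value. Let $S_J:=\sum_{j=1}^J1/j$. For fixed differences $j-j_i$, H\"older's inequality bounds the sum of the products $\prod_ia_{j_i}$ by $1+S_J$. The tuples with equal entries contribute $c_0S_J$. Therefore
\[|\lambda(\ML_J)-\lambda(\ML_0)-c_0S_J|\le C\bigl((1-b^{\sigma-2})^{-n-1}-1\bigr)(1+S_J).\]
We fix $b$ so large that the factor in front of $1+S_J$ is less than $|c_0|/2$. Then $|\lambda(\ML_J)|\to\infty$.

Finally, let $\ML:=\ML_0\otimes\OO(F\circ g)$. By \eqref{sizes}, we have $\dist(\ML,\ML_J)<\delta_J:=Cb^{-\sigma J}$ and $\|F_1+\dots+F_J\|_{C^2}=O(b^{(2-\sigma)J})$. Since $\sigma=n(2-\sigma)$, Lemmas \ref{compose} and \ref{dsp} show that $\lambda^\pm_{2\delta_J}(\ML)-\lambda(\ML_J)$ is bounded. So $\ML$ has no local height.
\end{proof}

\begin{rem}
Since $a_j\to0$, the partial sums converge to $F$ in the norm $\sup|F|+\sup_rr^{-\sigma}\omega_F(r)$. For $n\ge2$, this is equivalent to the norm of $C^{1,(n-1)/(n+1)}$. Hence the usual local height has no continuous extension of any kind to this space.
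\end{rem}

\section{Roof functions and local heights of toric varieties}\label{s2}

In \S\,\ref{stor}, we describe the cohomology of a toric model by barcodes, for which we use the notation of Appendix \ref{A}. Roof functions are introduced in \S\,\ref{sroof}, and Theorem \ref{T3} is proved in \S\,\ref{smain}. The last subsection deals with singular metrics.

Let $\Sigma$ be a complete fan in $\NR$, and let $L$ be a toric line bundle on $X=\XS$ with toric section $s$ and virtual support function $\Psi$. A toric metric is determined by the continuous function $\psi$ with $\log\|s\|=\psi\circ\trop$, and $\psi-\Psi$ is bounded \cite[Proposition 2.4.10]{GH}. The canonical metric $\ML^{\can}$ corresponds to $\psi=\Psi$. As in \cite[Definition 2.6.1]{GH}, toric local heights are computed on a projective modification. So we refine $\Sigma$ and assume that $X$ is projective. Theorem \ref{main} will show that the choice of the refinement is irrelevant. If $\ML$ has a local height, we put
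\[\ltor_{\ML}(\XS):=\lambda(\ML)-\lambda(\ML^{\can}).\]
The Haar measures $dm$ and $du$ give covolume one to $M$ and $N$.

\subsection{Cohomology of toric models}\label{stor}

\begin{art}\label{toricmodels}
Let $\Pi$ be a complete $\Gamma$-rational polyhedral complex with recession fan $\Sigma$. A $\Gamma$-rational piecewise affine function $\psi$ on $\Pi$ with recession function $\Psi$ defines a \emph{toric model} $\MM=(\XX_\Pi,\LL,e)$, whose metric corresponds to $\psi$ \cite[Proposition 2.5.2]{GH}. We always take $\Pi$ to refine $\Sigma$. Then $\Psi$ defines a model $\MM^{\can}$ on the same scheme.

Every toric metric is a uniform limit of toric models. Indeed, we approximate it by a projective model, which is a quotient of two semipositive models. Their torifications are given by concave piecewise affine functions and come from toric models \cite[2.5.4--2.5.6]{GH}. We pass to a common refinement of the complexes and use that torification does not increase distances.
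\end{art}

The module $H^q_k(\MM)$ of a toric model is graded by $M$. We write $H^q_{k,m}(\MM)$ for the part of weight $m$.

\begin{prop}\label{toriccoh}
Let $\MM$ be a toric model with function $\psi$ and let $Q\subset\MRR$ be the convex hull of the slopes of $\psi$.
\begin{enumerate}
\item For $x\in\MRR$, the function $x-\psi$ is tame, with a number of bars bounded independently of $x$. For $x\notin Q$, its only bar is $\RR$. The finite endpoints of the bars are bounded on $Q$. On each chamber of a finite hyperplane arrangement, the bars can be listed so that these endpoints are affine functions of $x$.
\item All finite endpoints of the bars of $x-\Psi$ are $0$.
\item Let $l_1\ge l_2\ge\cdots$ be the lengths of the bounded bars of degree $q-1$ of $m/k-\psi$, completed by zeros. Then $e_i(H^q_{k,m}(\MM))=kl_i+O(1)$.
\item We have $H^q_{k,m}(\MM)\otimes K=0$ for $m/k\notin Q$, and
\[\sum_q(-1)^q[H^q_{k,m}(\MM):H^q_{k,m}(\MM^{\can})]=k\,\theta_\infty(m/k-\psi)+O(1).\]
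\end{enumerate}
The implied constants are independent of $k$, $m$ and $i$.
\end{prop}

\begin{proof}
We first compute the barcodes. Let $\sigma_1,\dots,\sigma_R$ be the closed cones in $\NR\times\RR_{\ge0}$ over the maximal polyhedra of $\Pi$. Let $S$ be the full simplex on $\{1,\dots,R\}$, and let $\sigma_I:=\bigcap_{i\in I}\sigma_i$ for each face $I$. We extend $\psi$ to the continuous homogeneous function $\hat\psi(u,r)$ with $\hat\psi(u,1)=\psi(u)$ and $\hat\psi(u,0)=\Psi(u)$. For fixed $x$, we put
\[W_t:=\{(u,r)\in\NR\times\RR_{\ge0}\mid\langle x,u\rangle-\hat\psi(u,r)<tr\}.\]
The set $W_t\cap\sigma_I$ is convex. It is non-empty if and only if $t>w_I$, where $w_I\in[-\infty,\infty]$ is given as follows. If $x-\Psi$ takes a negative value on $\sigma_I\cap\{r=0\}$, then $w_I=-\infty$. Otherwise, $w_I$ is the minimum of $x-\psi$ over the vertices of $\sigma_I\cap\{r=1\}$, and $w_I=\infty$ if this polyhedron is empty.

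The closed subpolyhedra $W_t\cap\sigma_i$ cover $W_t$, with nerve $S_t:=\{I\mid w_I<t\}$. Moreover, $W_t$ is a manifold with boundary whose interior is $\{x-\psi<t\}\times\RR_{>0}$. The nerve lemma gives
\[H_q(\{x-\psi<t\},K)\cong H_q(W_t,K)\cong H_q(S_t,K),\]
compatibly with the inclusions for varying $t$.

We order the faces of $S$ by increasing $w_I$, with subfaces first in case of equality. Let $(y_I)$ be the basis of the chain complex of $S$ attached to this ordering in \ref{normal}. Each relation $\partial y_I=y_{I'}$ gives the possibly empty bar $(w_{I'},w_I]$ in degree $\dim I'$. As $S$ is contractible, exactly one basis element $y_{I_0}$ is unpaired. It gives the bar $(w_{I_0},\infty)$ in degree $0$.

The ordering and the set of infinite $w_I$ can be kept constant on the chambers of a finite hyperplane arrangement, on which the finite $w_I$ are affine in $x$. If $x\notin Q$, then $x-\psi$ increases in some fixed direction at a rate bounded from below. All its sublevel sets are then homeomorphic to half-spaces. This proves (i).

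The finite barcode of $x-\Psi$ is invariant under multiplication by positive numbers, which gives (ii). For $t>0$, the set $\{x-\Psi<t\}$ is star-shaped. So $x-\Psi$ has only one bar with right endpoint $\infty$. By stability \ref{stab}, the same holds for $x-\psi$. Hence no pair has $w_{I'}<w_I=\infty$.

Now let $x=m/k$. We use the \v Cech complex of the affine cover of $\XX_\Pi$ by the toric charts $\UU_{\sigma_i}$, whose intersections are the charts $\UU_{\sigma_I}$. By \cite[\S\S\,2.2--2.3]{GH}, the section $\alpha\chi^ms^{\otimes k}$ of $\LL^{\otimes k/e}$ with $\alpha\in K^\times$ is regular on $\UU_{\sigma_I}$ if and only if
\[\langle m,u\rangle+r\val(\alpha)\ge k\hat\psi(u,r)\quad\text{on }\sigma_I.\]
This means $\val(\alpha)\ge-kw_I$. Let $J_w:=\{\alpha\in K\mid\val(\alpha)\ge-kw\}$, with $J_{-\infty}=0$ and $J_\infty=K$. The part of weight $m$ of the \v Cech complex is thus the complex $C$ of simplicial cochains $\gamma$ of $S$ with $\gamma(I)\in J_{w_I}$ for all $I$.

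Let $C'$ be the complex of cochains with $\gamma(y_I)\in J_{w_I}$ for all $I$. There are only finitely many orderings, and hence only finitely many triangular matrices relating the two bases. So there is a non-zero $c\in\Ko$, independent of $k$ and $m$, with $cC\subset C'$ and $cC'\subset C$. The cohomology modules of $C$ and $C'$ are therefore $\val(c)$-close.

The complex $C'$ is the direct sum of $J_{w_{I_0}}$ in degree $0$ and of the inclusions $J_{w_{I'}}\to J_{w_I}$ in degrees $\dim I'$ and $\dim I'+1$. We read off its cohomology:
\begin{itemize}
\item a bounded bar $(a,b]$ of degree $q-1$ gives the cyclic summand $J_b/J_a$ of $H^q(C')$, with exponent $k(b-a)$;
\item a bar $(-\infty,b]$ of degree $q-1$ gives the free summand $J_b$ of $H^q(C')$;
\item the bar $(a,\infty)$ gives $H^0(C')=J_a$.
\end{itemize}
With Lemma \ref{close} and (i), this proves (iii) and the vanishing in (iv).

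The set of $I$ with $w_I=-\infty$ is the same for $\psi$ and $\Psi$, and hence so is the complex $C\otimes K$. The two decompositions yield two bases of its cohomology. These belong to a finite list, so the valuation of their relative determinant is bounded. Now (iv) follows from (ii) and $[J_w:J_0]=kw$.
\end{proof}

\subsection{Roof functions}\label{sroof}

Let $\psi$ be the function of any toric metric. By \ref{toricmodels}, it is a uniform limit of functions $\psi_j$ of toric models. Hence $m-\psi$ is tame for every $m\in\MRR$, and it has only finitely many bars longer than a given $\eps>0$.

\begin{defn}
For $\eps>0$, the \emph{truncated roof function} is
\[\vartheta_\eps(m):=\theta_\eps(m-\psi)\qquad(m\in\MRR).\]
The metric is \emph{summable} if the total length $p(m-\psi)$ of the bounded bars is integrable over $\MRR$. In this case, the \emph{roof function} $\vartheta(m):=\theta_0(m-\psi)$ is defined almost everywhere.
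\end{defn}

\begin{art}\label{roofprop}
By Lemma \ref{thetalip}\,(ii) and Proposition \ref{toriccoh}\,(i), the truncated roof functions of the $\psi_j$ converge uniformly to $\vartheta_\eps$, and their supports lie in a common compact set. In particular, $\vartheta_\eps$ is bounded and measurable with compact support. The same approximation shows that $p(m-\psi)$ and the number $\nu(m,l)$ of bounded bars longer than $l$ are measurable. If the metric is summable, then $|\vartheta(m)-\vartheta_\eps(m)|\le p(m-\psi)$, and $\vartheta_\eps\to\vartheta$ in $L^1$ by dominated convergence.

The definition agrees with \eqref{roofintro}. Indeed, $\chi_\eps(f,t)$ counts with signs the bars containing both $t$ and $t+\eps$. A bounded bar of length $l$ is counted on an interval of length $(l-\eps)_+$. The unbounded bars of $m-\psi$ correspond by \ref{stab} to the bars of $m-\Psi$, whose finite endpoints are $0$.
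\end{art}

\begin{ex}
If $\psi$ is concave, then $m-\psi$ has the single bar $(\inf(m-\psi),\infty)$. So $\vartheta=\vartheta_\eps$ equals $\psi^\vee$ on $\Delta_\Psi$ and vanishes elsewhere.
\end{ex}

\subsection{The formula for toric local heights}\label{smain}

The next result, combined with Propositions \ref{dini} and \ref{regular}, gives Theorem \ref{T3}.

\begin{thm}\label{main}
Let $\ML$ be a toric line bundle on $\XS$ with a continuous toric metric.
\begin{enumerate}
\item For every $\eps>0$, we have
\[\lambda^+_\eps(\ML)=\lambda^-_\eps(\ML)=\lambda(\ML^{\can})+(n+1)!\int_{\MRR}\vartheta_\eps(m)\,dm.\]
\item If the metric is summable, then it has a local height and
\[\ltor_{\ML}(\XS)=(n+1)!\int_{\MRR}\vartheta(m)\,dm.\]
\item If the metric is of Dini type, then it is summable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\MM$ be a toric model. We apply \eqref{diff} with $\MM'=\MM^{\can}$ and $\eps'=0$, decompose into weights and use Proposition \ref{toriccoh}. The error $O(1)$ in its part (iv) occurs for $O(k^n)$ weights. The error in its part (iii) occurs only for the pairs $(m,i)$ where the exponent or $l_i$ is non-zero. By \eqref{count} and its part (i), there are $O(k^n)$ such pairs. With $\vartheta_\eps$ the truncated roof function of $\MM$, we get
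\[\lambda_{k,\eps}(\MM)-\lambda(\ML^{\can})=\frac{(n+1)!}{k^n}\sum_{m\in M}\vartheta_\eps(m/k)+O(1/k).\]
This is a Riemann sum of a bounded function of compact support which is continuous off finitely many hyperplanes. So (i) holds for $\MM$. Both sides of (i) pass to uniform limits by Definition \ref{defheight} and \ref{roofprop}. This proves (i) in general, and (ii) follows from the $L^1$-convergence in \ref{roofprop}.

For (iii), let $\MM_0$ be any model, not necessarily toric, with $\delta_0:=\dist(\MM_0,\ML)<\delta$. Let $\gamma:=(\delta-\delta_0)/3$ and choose a toric model $\MM$ with function $\psi'$ and $\dist(\MM,\ML)<\gamma$. By stability, $\nu(x,2\delta)$ is at most the number $\nu'(x)$ of bounded bars of $x-\psi'$ longer than $2\delta-2\gamma$. For large $k$ and $x=m/k$, each of these bars gives an exponent of some $H^q_{k,m}(\MM)$ larger than $2k(\delta_0+\gamma)$. By Proposition \ref{compare} and Lemma \ref{close}, the module $H^q_k(\MM)$ has at most $\tau^q_k(\MM_0)$ such exponents. Hence
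\[\sum_{m\in M}\nu'(m/k)\le\sum_q\tau^q_k(\MM_0).\]
The function $\nu'$ is Riemann integrable by Proposition \ref{toriccoh}\,(i). Using \eqref{count} and taking the infimum over $\MM_0$, we obtain
\[2\,n!\int_{\MRR}\nu(m,2\delta)\,dm\le\beta(\ML,\delta).\]
By stability and Proposition \ref{toriccoh}\,(ii), no bounded bar is longer than $2\delta_1$, where $\delta_1:=\sup|\psi-\Psi|$. We conclude that
\[\int_{\MRR}p(m-\psi)\,dm=2\int_0^{\delta_1}\!\int_{\MRR}\nu(m,2\delta)\,dm\,d\delta\le\frac1{n!}\int_0^{\delta_1}\beta(\ML,\delta)\,d\delta<\infty.\qedhere\]
\end{proof}

\begin{ex}
Let $L$ be the trivial bundle on $\PP^1$, so that $\psi$ is continuous on $[-\infty,\infty]$. For $m>0$, the only unbounded bar of $m-\psi$ is $\RR$. The number of bounded bars containing $t$ is the number of bounded components of $\{m-\psi<t\}$. By Banach's indicatrix theorem, $p(m-\psi)$ is the negative variation of $m-\psi$. If it is finite, it equals $\int(\psi'-m)_+\,du$ plus the mass of the positive singular part of the derivative of $\psi$. The case $m<0$ is symmetric, and for $m\neq0$ the value $\vartheta_\eps(m)$ decreases to $-p(m-\psi)$ as $\eps\to0$.

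Integrating over $m$, we see that the local height exists if and only if $\psi$ is locally absolutely continuous with $\psi'\in L^2(\RR)$. Then $\ltor_{\ML}(\PP^1)=-\int\psi'^2\,du$. So here Definition \ref{defheight} singles out the analogue of Bost's class of Green functions \cite{Bo}.
\end{ex}

\begin{rem}
We do not know whether the converse of Theorem \ref{main}\,(iii) holds in all dimensions.
\end{rem}

\subsection{Differences of singular metrics}\label{ssing}

For a concave Lipschitz function $\phi$ on $\NR$, let $\Delta_\phi$ be the closure of the set where $\phi^\vee(m)=\inf(m-\phi)$ is finite, and let
\[I(\phi):=\int_{\Delta_\phi}\phi^\vee(m)\,dm\in[-\infty,\infty).\]
Over a local field, these functions correspond to the nef toric compactified arithmetic divisors, and the toric local height is $(n+1)!\,I(\phi)$ by \cite[Theorems 1 and 2]{Pe}. We show that the multilinear extension of this height is again the integral of the roof function. The argument is real-analytic and works with homology over any field.

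\begin{thm}\label{singular}
Let $\psi_1,\psi_2$ be concave Lipschitz functions with $I(\psi_1+\psi_2)>-\infty$, and let $\psi:=\psi_1-\psi_2$. Then $I(a\psi_1+b\psi_2)$ is given for $a,b>0$ by a homogeneous polynomial $P(a,b)$ of degree $n+1$. For almost all $m$, the function $m-\psi$ is tame with finitely many bars. The function $\vartheta(m):=\theta_0(m-\psi)$ is integrable and
\[P(1,-1)=\int_{\MRR}\vartheta(m)\,dm.\]
\end{thm}

For the proof, we need a consequence of the cap covering theorem.

\begin{lemma}\label{null}
Let $\Delta_1,\Delta_2\subset\MRR$ be compact convex sets and let $\Delta:=\Delta_1+\Delta_2$. Then $Z:=\{y_1-y_2\mid y_i\in\Delta_i,\ y_1+y_2\in\partial\Delta\}$ has measure zero.
\end{lemma}

\begin{proof}
If $\Delta$ has empty interior, then $Z$ lies in a hyperplane. Otherwise, $\partial\Delta$ is covered by finitely many caps
\[C=\{z\in\Delta\mid\langle z,v\rangle\le\min\nolimits_\Delta v+w\}\]
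of arbitrarily small total volume \cite{ELR,BL}. If $y_1+y_2\in C$, then $y_i$ lies in the cap $C_i$ of $\Delta_i$ with the same $v$ and $w$. The sum $C_1+C_2$ is contained in the cap $C'$ of $\Delta$ of width $2w$, and $\vol(C')\le2^n\vol(C)$. So $C_1-C_2$ lies in a translate of $C'-C'$. By the Rogers--Shephard inequality, its volume is at most $4^n\vol(C')\le8^n\vol(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
We use the notation of the lemma for $\Delta_i:=\Delta_{\psi_i}$. Assume first that the $\psi_i$ are smooth. By concavity,
\[h_i(u):=\langle\nabla\psi_i(u),u\rangle-\psi_i(u)\le-\psi_i(0).\]
For $a,b>0$, the area formula for the gradient map of $a\psi_1+b\psi_2$ gives
\[I(a\psi_1+b\psi_2)=\int_{\NR}(ah_1+bh_2)\det(-a\nabla^2\psi_1-b\nabla^2\psi_2)\,du.\]
The measure $\det(-\nabla^2\psi_1-\nabla^2\psi_2)\,du$ has mass $\vol(\Delta)$. By the hypothesis and the upper bounds, $h_1$ and $h_2$ are integrable for this measure. Positive semidefinite matrices $A,B$ satisfy
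\[|\det(aA+bB)|\le\max(|a|,|b|)^n\det(A+B).\]
So the integral converges absolutely for all real $a,b$ and defines the polynomial $P$.

Suppose that $u\to\infty$ along a sequence with $u/|u|\to v$ and $\nabla\psi_i(u)\to y_i$. Dividing the bound for $h_i$ by $|u|$, we see that $y_i$ minimizes $v$ on $\Delta_i$. Hence $y_1-y_2\in Z$. It follows that for $m\notin Z$, the gradient of $m-\psi$ is bounded away from zero outside a compact set.

By Lemma \ref{null} and Sard's theorem, for almost all $m$ the function $m-\psi$ is a Morse function with finitely many critical points which satisfies the Palais--Smale condition. By Morse theory \cite{Pa}, its sublevel sets change only by attaching a $q$-cell for each critical point of index $q$. Since their union is contractible, the barcode is finite. A critical point $u$ of index $q$ either starts a bar of degree $q$ or ends a bar of degree $q-1$, at the critical value $h_1(u)-h_2(u)$. Therefore $\nu(m-\psi)$ is the number of critical points and
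\[\vartheta(m)=\sum_{\nabla\psi(u)=m}\bigl(h_1(u)-h_2(u)\bigr)\operatorname{sign}\det(-\nabla^2\psi(u)).\]
The area formula for $\nabla\psi$ now yields
\begin{equation}\label{smoothcase}
\int_{\MRR}\vartheta(m)\,dm=P(1,-1),\qquad\int_{\MRR}\nu(m-\psi)\,dm\le\vol(\Delta).
\end{equation}

In general, mollification gives smooth concave functions $\psi_{i,j}$ with $|\psi_{i,j}-\psi_i|\le2^{-j-1}$. They have the same sets $\Delta_i$. Their polynomials $P_j$ converge to $I(a\psi_1+b\psi_2)$ for $a,b>0$, and hence they converge everywhere to a polynomial $P$. Let $\vartheta_j(m)$ and $\nu_j(m)$ be the values of $\theta_0$ and $\nu$ at $m-\psi_{1,j}+\psi_{2,j}$. For almost all $m$, the function $m-\psi$ is tame, and stability gives $\nu(m-\psi)\le\nu_\infty(m):=\liminf_j\nu_j(m)$. By Fatou's lemma and \eqref{smoothcase}, the function $\nu_\infty$ is integrable. Lemma \ref{thetalip}\,(i) gives
\[|\vartheta-\vartheta_j|\le2^{-j}(\nu_\infty+\nu_j).\]
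So $\vartheta_j\to\vartheta$ almost everywhere and in $L^1$, and the theorem follows from \eqref{smoothcase}.
\end{proof}

\numberwithin{thm}{section}

\section{Global heights of toric varieties}\label{s3}

In this section, we remove the semipositivity assumption from \cite[Corollaries 3.3.3 and 3.3.4]{GH}. Let $K$ be an $\mathfrak M$-field with measure $\mu$ which satisfies the product formula \cite[\S\,3.1]{GH}. Let $\ML$ be a toric line bundle with a DSP toric $\mathfrak M$-metric on a proper toric variety $\XS$ of dimension $n$ over $K$. We denote by $\vartheta_v$ the roof function at $v\in\mathfrak M$.

\begin{cor}\label{global}
If $\XS$ is integrable with respect to $\ML$, then
\[\mathrm h_{\ML}(\XS)=(n+1)!\int_{\mathfrak M}\int_{\MRR}\vartheta_v(m)\,dm\,d\mu(v).\]
\end{cor}

\begin{proof}
By \cite[Proposition 3.3.2]{GH}, the height is the integral of the toric local heights. At a non-archimedean place, we apply Theorem \ref{T3}. At an archimedean place, torification writes the metric as a quotient of semipositive toric metrics \cite[\S\,4.4]{BPS}. By \eqref{old} and multilinearity, the toric local height is then $(n+1)!\,P(1,-1)$, and we apply Theorem \ref{singular}.
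\end{proof}

\begin{rem}
Let $B$ be a normal proper variety of dimension $b$ over a global field, with nef quasi-algebraic line bundles $\overline H_1,\dots,\overline H_b$. These make its function field an $\mathfrak M$-field. Let $\pi\colon\mathcal X\to B$ be a dominant morphism of proper varieties with generic fiber $\XS$, and let $\ML$ be induced by a DSP quasi-algebraic line bundle $\overline{\mathcal L}$ on $\mathcal X$. By \cite[Theorem 3.2.6]{GH}, the integrability holds and Corollary \ref{global} computes the height $\mathrm h_{\pi^*\overline H_1,\dots,\pi^*\overline H_b,\overline{\mathcal L},\dots,\overline{\mathcal L}}(\mathcal X)$.
\end{rem}

\appendix

\section{Barcodes}\label{A}

We gather here what we use from persistent homology. Singular homology is taken with coefficients in a fixed field, which is $K$ in the main text.

\begin{art}
A continuous function $f$ on $\NR$ is \emph{tame} if $H_q(\{f<t\})\to H_q(\{f<t'\})$ has finite rank for all $q$ and all $t<t'$. A uniform limit of tame functions is tame. For tame $f$, the system $(H_q(\{f<t\}))_{t\in\RR}$ is a direct sum of systems which are one-dimensional on an interval and zero elsewhere. This follows from \cite[\S\,3]{CCS}, because $H_q(\{f<t\})$ is the direct limit of the groups at smaller levels.

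The intervals are the \emph{bars of degree $q$} of $f$, and together they form its \emph{barcode}. A bar has endpoints $-\infty\le a<b\le\infty$. Whether it contains them is irrelevant for us.
\end{art}

\begin{art}\label{stab}
The \emph{stability theorem} \cite[Chapter 5]{CSGO} says the following. If $f,f'$ are tame and $|f-f'|\le\delta$, then in each degree there is a partial bijection between their bars such that corresponding endpoints differ by at most $\delta$ and all unmatched bars have length at most $2\delta$. In particular, infinite endpoints are preserved.
\end{art}

\begin{art}
Let $\nu(f)$ be the number of finite endpoints of bars, counted with multiplicity, and let $p(f)$ be the sum of the lengths of the bounded bars. We put $a^*=a$ for $a\in\RR$ and $(\pm\infty)^*=0$. Denoting by $q$, $a$, $b$ the degree and the endpoints of a bar, we define
\begin{align*}
\theta_\infty(f)&:=\sum_{\text{unbounded bars}}(-1)^q(a^*-b^*),\\
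\theta_\eps(f)&:=\theta_\infty(f)-\sum_{\text{bounded bars}}(-1)^q(b-a-\eps)_+\qquad(\eps\ge0),
\end{align*}
whenever the sums converge absolutely.
\end{art}

\begin{lemma}\label{thetalip}
Let $f,f'$ be tame with $|f-f'|\le\delta$.
\begin{enumerate}
\item If both have finitely many bars, then $|\theta_0(f)-\theta_0(f')|\le\delta(\nu(f)+\nu(f'))$.
\item If both are within $\eps/2$ of a tame function $f_0$ with finitely many bars, then $|\theta_\eps(f)-\theta_\eps(f')|\le2\delta\,\nu(f_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the matching of \ref{stab}. A matched finite endpoint moves by at most $\delta$. An unmatched bar has two finite endpoints and length at most $2\delta$. This proves (i).

For (ii), let $f_0$ have $\nu_1$ bounded and $\nu_2$ half-infinite bars, so that $\nu(f_0)=2\nu_1+\nu_2$. Each of $f,f'$ has $\nu_2$ half-infinite bars and at most $\nu_1$ bounded bars longer than $\eps$. The former contribute at most $\delta\nu_2$ to the difference. Each of the latter, together with its partner if it has one, contributes at most $2\delta$.
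\end{proof}

\begin{art}\label{normal}
Let the faces $I$ of a finite simplicial complex be totally ordered so that each face comes after its subfaces. By Barannikov's normal form \cite{Ba}, the chain complex over a field has a homogeneous basis $(y_I)$ with the following properties. Each $y_I$ is a non-zero multiple of $I$ plus a combination of earlier faces. Each $\partial y_I$ is zero or a basis element, and no basis element occurs twice in this way. We fix one such basis for every ordering.
\end{art}

\end{document}
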